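\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ao}{\mathcal{A}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill \ensuremath{\square}}

\numberwithin{equation}{section}

\title{A short proof of the bulk-interface correspondence for photonic
materials in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short proof of a theorem of Lin and Zhang: when two
one-dimensional photonic crystals with inversion symmetry have different bulk
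indices in a common band gap, their junction supports an interface mode in
that gap. The proof uses the two functions obtained by dividing the
off-diagonal entries of the monodromy matrix by its diagonal entry. One
increases with the energy, the other decreases, and their product vanishes at
the edges of the gap. A count of zeros shows that their common sign determines
the index defined by the Zak phases, however many Dirac points lie below the
gap. The existence and the uniqueness of the mode then follow from the
intermediate value theorem. Finally, we give a brief proof of the companion
result of Lin and Zhang on interface modes generated from a Dirac point.
\end{abstract}

\section{Introduction}

Two periodic media that both block waves of a given frequency may still trap
such a wave at their junction. In topological photonics the trapped waves are
predicted from invariants of the two bulk media, without solving the joint
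problem \cite{Ozawa}. A statement of this kind is called a bulk-interface
correspondence. For one-dimensional media with inversion symmetry the
invariant is built from the Zak phases of the bands \cite{Zak}. The
correspondence was found in this setting by Xiao, Zhang and Chan \cite{XZC},
and it was established as a theorem by Lin and Zhang \cite{LZ}.

Mathematically, the proofs in \cite{LZ,TZ,CL} rest on three separate facts.
The first is that the Bloch modes at the two edges of a gap have opposite
parities. This is derived from the interlacing of periodic, antiperiodic,
Dirichlet and Neumann eigenvalues in \cite{LZ,CL}, and from a deformation to
the homogeneous medium in \cite{TZ}. The second is that the index equals the
parity at the lower edge. This is deduced from the first fact by induction
over the bands, with a separate analysis of band crossings in \cite{LZ}. The
third concerns the impedance of a half-line. One needs its sign and its limits
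at the edges of the gap, where it is singular and the solutions cease to
decay.

In this paper we give a proof that needs none of these steps. The medium is
described by the operator
\begin{equation}\label{eq-L}
\Lo\psi=-\frac{1}{\varepsilon(x)}\frac{d}{dx}
\left(\frac{1}{\mu(x)}\frac{d\psi}{dx}\right),\qquad x\in\R,
\end{equation}
whose coefficients are $1$-periodic, piecewise continuous, and bounded between
positive constants. When they are even, the monodromy matrix in a gap has the
form
$$
M(E)=a\begin{pmatrix}1&p\\ q&1\end{pmatrix}.
$$
The functions $p$ and $q$ are smooth up to the edges of the gap, and
Lagrange's identity on one cell shows that $p$ increases and $q$ decreases. By
counting the zeros of two entries of $M$, we find that the bulk index is
$-\sgn p$. For two media with different indices, the matching condition at the
interface becomes $p_1q_2=p_2q_1$, and monotonicity gives exactly one root.
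This proves the main theorem of \cite{LZ} (Theorem 4.10 there; all numbers
refer to the arXiv version of January 2021), for the index defined through the
Zak phases and with Dirac points allowed.

Several earlier works are close to this one. The uniqueness of the mode is due
to Thiang and Zhang \cite{TZ}. It was also obtained by Coutant and Lombard
\cite{CL}, who showed in addition that equal indices give no mode. Both papers
prove that the impedance is monotone by differentiating the decaying solution
on a half-line with respect to the energy; see also \cite{TM,AD}. Before the
topological formulation, Korotyaev \cite{Korotyaev} counted the eigenvalues of
a junction of two even periodic Schr\"odinger potentials by writing the Weyl
functions in terms of the monodromy matrix. Dohnal, Plum and Reichel
\cite{DPR} related interface eigenvalues to the order of the Dirichlet and
Neumann eigenvalues. Recently, the correspondence has been expressed through
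poles and zeros of the impedance \cite{FR} and through Maslov indices
\cite{Felbacq}. Our individual tools are classical. Lemma \ref{lem-lagrange}
is the basic identity of Sturm's theory. The equality of the diagonal entries
of $M$ and the description of odd Bloch modes belong to the theory of the even
Hill equation \cite{MW}, and the link between Zak phase and parity goes back to
\cite{Kohn,Zak}. What we contribute is the argument based on $p$ and $q$,
together with the count of zeros that replaces the induction over bands.

The remaining sections are arranged in the following way. Section
\ref{sec-periodic} fixes the notation and recalls the Floquet--Bloch theory.
The main theorem is proved in Section \ref{sec-inv}. Section \ref{sec-dirac},
which is independent of Section \ref{sec-inv}, treats the other existence
theorem of \cite{LZ}, where the mode is generated from a Dirac point and no
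inversion symmetry is assumed.

\section{Band structure and monodromy matrix for the periodic structure}
\label{sec-periodic}

In this section no symmetry is imposed on $\varepsilon$ and $\mu$. We write
$X$ for the space $L^2[0,1]$ with the inner product
$(u,v)_X=\int_0^1\varepsilon u\bar v\,dx$.

\subsection{Bands, gaps and Dirac points}

A function $\psi$ solves $\Lo\psi=E\psi$ when the vector
$U=(\psi,\psi'/\mu)^T$ is locally absolutely continuous and
\begin{equation}\label{eq-system}
U'=\begin{pmatrix}0&\mu\\ -E\varepsilon&0\end{pmatrix}U .
\end{equation}
Let $\psi_{E,1}$ and $\psi_{E,2}$ be the solutions with $U(0)=(1,0)^T$ and
$U(0)=(0,1)^T$. Their vectors $U$ are the columns of the fundamental matrix
$\Psi_E(x)$, which has determinant one because the matrix in
\eqref{eq-system} has trace zero. The monodromy matrix
$$
M(E)=\Psi_E(1)=\begin{pmatrix}a(E)&b(E)\\ c(E)&d(E)\end{pmatrix}
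$$
is entire in $E$ and real for real $E$.

We use the following textbook facts \cite{BES}. For $k\in[-\pi,\pi]$, the
problem
$$
\Lo\varphi=E\varphi,\qquad \varphi(x+1)=e^{ik}\varphi(x)
$$
is self-adjoint in $X$, with eigenvalues $0\le E_1(k)\le E_2(k)\le\cdots$ that
are continuous in $k$. Its eigenfunctions, the Bloch modes, are the solutions
for which $M(E)U(0)=e^{ik}U(0)$. Hence
\begin{equation}\label{eq-disp}
E=E_m(k)\ \mbox{ for some } m
\quad\Longleftrightarrow\quad a(E)+d(E)=2\cos k .
\end{equation}
An eigenvalue is simple unless $M(E)=\pm Id$. In that case it is double, with
$k=0$ or $k=\pm\pi$, and $(k,E)$ is called a Dirac point. Here $k=\pi$ and
$k=-\pi$ are identified. (The two bands then meet linearly, but we shall not
need this.)

Let $[E_j^-,E_j^+]$ be the range of $E_j(\cdot)$. If $E_j^+<E_{j+1}^-$, the
interval $I_j=(E_j^+,E_{j+1}^-)$ is the $j$-th band gap. By \eqref{eq-disp}
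and continuity, $|a+d|>2$ in $I_j$ and $|a+d|=2$ at its two endpoints.

\subsection{Dependence on the energy}

A dot denotes the derivative with respect to $E$.

\begin{lem}\label{lem-lagrange}
For every real $E$, one has $\dot a c-a\dot c>0$ and $\dot b d-b\dot d>0$.
\end{lem}

\noindent\textbf{Proof.} Let $\psi$ be $\psi_{E,1}$ or $\psi_{E,2}$, and put
$\chi=\psi'/\mu$. By \eqref{eq-system}, $\dot\psi'=\mu\dot\chi$ and
$\dot\chi'=-E\varepsilon\dot\psi-\varepsilon\psi$, so that
$$
(\dot\psi\chi-\psi\dot\chi)'=\varepsilon\psi^2 .
$$
Both $\dot\psi$ and $\dot\chi$ vanish at $x=0$. Integrating over $[0,1]$ gives
$\dot a c-a\dot c=\|\psi_{E,1}\|_X^2$ and
$\dot b d-b\dot d=\|\psi_{E,2}\|_X^2$. \qed

\section{Interface modes for structures with inversion symmetry}
\label{sec-inv}

Throughout this section $\varepsilon$ and $\mu$ are even. By periodicity they
are also invariant under $x\mapsto1-x$.

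\subsection{Monodromy matrix in a band gap}

Wherever $a\neq0$, we set
$$
p=\frac{b}{a},\qquad q=\frac{c}{a}.
$$

\begin{lem}\label{lem-pq}
\begin{enumerate}
\item[(1)] $a=d$, and all real zeros of $a$ and of $b$ are simple.
\item[(2)] On the closure of a band gap, $p$ and $q$ are smooth, $p$ is
strictly increasing and $q$ is strictly decreasing.
\item[(3)] $0<pq<1$ in the gap, and $pq=0$ at both of its endpoints.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Let $S=\diag(1,-1)$. If $U(x)$ solves
\eqref{eq-system}, then so does $SU(1-x)$. Thus $MSM=S$, that is,
$$
M=SM^{-1}S=\begin{pmatrix}d&b\\ c&a\end{pmatrix},
$$
and $a=d$. Lemma \ref{lem-lagrange} now reads $\dot b a-b\dot a>0$ and
$\dot c a-c\dot a<0$. The first inequality excludes multiple zeros of $a$ and
of $b$, which proves (1). Since $|a|\ge1$ on the closed gap, dividing both
inequalities by $a^2$ gives (2). Finally, $\det M=1$ means $pq=1-a^{-2}$.
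This gives (3), as $|a|>1$ in the gap and $|a|=1$ at its endpoints. \qed

\medskip

In particular, $p$ and $q$ have one and the same sign throughout a gap.

\subsection{Zak phase and bulk topological index}

We first recall the definitions of \cite[Sections 2.4, 4.2 and 4.3.1]{LZ}. For
each band, take normalized Bloch modes $\varphi_{m,k}$ that are smooth in
$k\in[0,\pi]$. Such a choice exists by analytic perturbation theory
\cite[Chapter VII]{Kato}, because the eigenvalues are simple for $0<k<\pi$.
Extend it by
\begin{equation}\label{eq-gauge}
\varphi_{m,-k}(x)=\varphi_{m,k}(-x),\qquad 0<k\le\pi,
\end{equation}
and let $u_{m,k}=e^{-ikx}\varphi_{m,k}$ be the periodic parts. The Zak phase
of the $m$-th band is, modulo $2\pi$,
\begin{equation}\label{eq-zak}
\begin{split}
\theta_m={}&i\int_{-\pi}^{0}(\partial_ku_{m,k},u_{m,k})_X\,dk
+i\int_{0}^{\pi}(\partial_ku_{m,k},u_{m,k})_X\,dk\\
&-\Im\ln(\varphi_{m,0},\varphi_{m,0^-})_X
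-\Im\ln(\varphi_{m,-\pi},\varphi_{m,\pi})_X .
\end{split}
\end{equation}
The last two terms record the jumps of the gauge at $k=0$ and $k=\pi$. For an
isolated band, \eqref{eq-zak} is the usual gauge-invariant Zak phase. When two
bands cross, only the sum of their phases is used, and in
\cite[Section 4.2.2]{LZ} their two jump terms at the Dirac point are cancelled
against each other. Accordingly, jump terms at Dirac points are left out of
\eqref{eq-zak}. Remark \ref{rem-wilson} gives an equivalent formulation that
needs no such convention.

\begin{defn}
Suppose that the gap $I_j$ is open and that $\ell$ Dirac points lie below it.
Its bulk topological index is
$$
\gamma_j=(-1)^{j+\ell-1}\,e^{i\sum_{m=1}^{j}\theta_m}.
$$
\end{defn}

\begin{prop}\label{prop-index}
$\gamma_j=-\sgn p(E)$ for every $E\in I_j$.
\end{prop}

\noindent\textbf{Proof.} By \eqref{eq-gauge}, $u_{m,-k}(x)=u_{m,k}(-x)$.
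Reflection preserves the inner product of periodic functions, so the integrand
in \eqref{eq-zak} is odd in $k$ and the two integrals cancel. At $k=0$ or
$\pi$, reflection maps each eigenspace to itself. Hence the mode of a simple
eigenvalue is even or odd, and its jump term is $0$ or $\pi$ accordingly. It
follows that
$$
e^{i\sum_{m=1}^j\theta_m}=(-1)^n,
$$
where $n$ is the number of simple eigenvalues below $I_j$, at $k=0$ or $\pi$,
whose mode is odd.

Next we count the zeros of $a$ and $b$ below $I_j$. By \eqref{eq-disp}, the
zeros of $a$ are the distinct numbers $E_m(\pi/2)$, and $j$ of them lie below
$I_j$. The odd solutions at an energy $E$ are the multiples of $\psi_{E,2}$.
This solution is a Bloch mode for $k=0$ or $\pi$ exactly when
$M(E)(0,1)^T=\pm(0,1)^T$. As $a^2-bc=1$, this is equivalent to $b(E)=0$. The
zeros of $b$ are therefore the simple eigenvalues with an odd mode together
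with the energies of the Dirac points, and $n+\ell$ of them lie below $I_j$.

All these zeros are simple by Lemma \ref{lem-pq}, and they are nonnegative
because they are eigenvalues. Moreover $a(0)=1$ and $b(0)=\int_0^1\mu\,dx>0$.
Thus, in $I_j$,
$$
\sgn a=(-1)^j,\qquad \sgn b=(-1)^{n+\ell},
$$
and $\gamma_j=(-1)^{j+\ell-1+n}=-\sgn(b/a)$. \qed

\subsection{Impedance functions}

For $E\in I_j$, let $\lambda_1,\lambda_2$ be the eigenvalues of $M(E)$, with
$|\lambda_1|<1<|\lambda_2|$. The impedance functions of \cite{LZ} are
$$
\xi_R=\frac{b}{\lambda_1-a},\qquad \xi_L=\frac{b}{\lambda_2-a}.
$$

\begin{lem}\label{lem-imp}
In the gap $I_j$, one has $\xi_R=-\xi_L=\gamma_j\sqrt{p/q}$. A solution of
$\Lo\psi=E\psi$ belongs to $L^2(0,\infty)$ if and only if $U(0)$ is a multiple
of $(\xi_R,1)^T$. It belongs to $L^2(-\infty,0)$ if and only if $U(0)$ is a
multiple of $(\xi_L,1)^T$.
\end{lem}

\noindent\textbf{Proof.} Put $r=\sqrt{pq}\in(0,1)$. Then
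$$
M\begin{pmatrix}\mp p/r\\ 1\end{pmatrix}
=a\begin{pmatrix}1&p\\ q&1\end{pmatrix}\begin{pmatrix}\mp p/r\\ 1\end{pmatrix}
=a(1\mp r)\begin{pmatrix}\mp p/r\\ 1\end{pmatrix}.
$$
So $\lambda_1=a(1-r)$, $\lambda_2=a(1+r)$ and $\xi_R=-\xi_L=-p/r$, which
equals $\gamma_j\sqrt{p/q}$ by Proposition \ref{prop-index}. The solutions
with the initial vectors $(\xi_R,1)^T$ and $(\xi_L,1)^T$ form a basis. Under
$x\mapsto x+1$ they are multiplied by $\lambda_1$ and $\lambda_2$
respectively, and the remaining assertions follow. \qed

\subsection{Existence and uniqueness of the interface mode}

Let $\Lo_1$ and $\Lo_2$ be two operators of the form \eqref{eq-L} with even
coefficients. We write $p_i$, $q_i$, $\gamma^{(i)}_j$, and so on, for the
quantities attached to $\Lo_i$. The joint structure is described by
$$
\Ao\psi=\begin{cases}\Lo_1\psi,&x<0,\\ \Lo_2\psi,&x>0,\end{cases}
$$
with $\psi$ and $\psi'/\mu$ continuous at $x=0$. An interface mode with energy
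$E$ is a nonzero solution $\psi\in L^2(\R)$ of $\Ao\psi=E\psi$. Modes are
counted up to constant factors.

\begin{thm}\label{thm-main}
Suppose that $I=I^{(1)}_{m_1}\cap I^{(2)}_{m_2}$ is not empty. The interface
modes of $\Ao$ with energy in $I$ are in one-to-one correspondence with the
roots in $I$ of
$$
\xi(E)=\xi_L^{(1)}(E)-\xi_R^{(2)}(E).
$$
There is exactly one such mode if
$\gamma^{(1)}_{m_1}\neq\gamma^{(2)}_{m_2}$, and there is none if
$\gamma^{(1)}_{m_1}=\gamma^{(2)}_{m_2}$.
\end{thm}

\noindent\textbf{Proof.} A solution is determined by $U(0)$. By Lemma
\ref{lem-imp}, it lies in $L^2(\R)$ exactly when $U(0)$ is a multiple of both
$(\xi_L^{(1)},1)^T$ and $(\xi_R^{(2)},1)^T$. This proves the first assertion.
The same lemma gives
$$
\xi=-\gamma^{(1)}_{m_1}\sqrt{p_1/q_1}-\gamma^{(2)}_{m_2}\sqrt{p_2/q_2},
$$
which has no root when the indices agree.

If the indices differ, then $\xi=0$ is equivalent to $p_1q_2=p_2q_1$. This
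equation is symmetric in the two media. By Proposition \ref{prop-index}, we
may therefore assume that $p_1,q_1>0$ and $p_2,q_2<0$ in $I=(\alpha,\beta)$.
The equation then reads $f=g$, where
$$
f=p_1|q_2|,\qquad g=q_1|p_2| .
$$
By Lemma \ref{lem-pq}, these functions are continuous on $[\alpha,\beta]$ and
positive in $I$, with $f$ strictly increasing and $g$ strictly decreasing. In
particular $g(\alpha)>0$ and $f(\beta)>0$. Each endpoint of $I$ is an endpoint
of one of the two gaps, so $fg=(p_1q_1)(p_2q_2)$ vanishes at $\alpha$ and at
$\beta$. Hence $f(\alpha)=g(\beta)=0$. The strictly increasing function $f-g$
is thus negative at $\alpha$ and positive at $\beta$, and it has exactly one
root in $I$. \qed

\begin{rem}
The change of parity across a gap was not used, but it follows at once. If
$\gamma_j=-1$, then $p,q>0$ in $I_j$, and Lemma \ref{lem-pq} forces
$b=0\neq c$ at the lower edge and $c=0\neq b$ at the upper edge. The Bloch
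modes there are the odd function $\psi_{E,2}$ and the even function
$\psi_{E,1}$ respectively. If $\gamma_j=1$, the two edges exchange roles. So
$\gamma_j$ is the parity at the lower edge, which is taken as the definition
of the index in \cite{TZ,CL}. Theorem \ref{thm-main} therefore holds with that
definition as well.
\end{rem}

\begin{rem}\label{rem-wilson}
Let $\Theta_j$ be the total Zak phase of the lowest $j$ bands, defined as the
phase of the determinant of their Wilson loop. This quantity is gauge
invariant whether or not the bands cross. Under inversion symmetry,
$e^{i\Theta_j}$ is the product of the determinants of the reflection on the
lowest $j$ modes at $k=0$ and at $k=\pi$ \cite{ADB}. Indeed, in the gauge
\eqref{eq-gauge} the two halves of the loop contribute complex conjugate
determinants, and only the two jumps remain. Each Dirac point carries one even
and one odd mode, so $e^{i\Theta_j}=(-1)^{n+\ell}$ and
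$\gamma_j=(-1)^{j-1}e^{i\Theta_j}$.
\end{rem}

\section{Interface modes generated from a Dirac point}\label{sec-dirac}

In this section we drop the inversion symmetry and prove
\cite[Theorem 3.7]{LZ}. The mechanism is the familiar zero mode of a Dirac
operator whose mass changes sign; compare \cite{FLW}. It allows the mode to be
found by the implicit function theorem, with no expansion of the discriminant
or of the band edges.

\subsection{The perturbed structure}

Assume that $M(E^*)=\sigma\,Id$ with $\sigma=\pm1$, so that $\Lo$ has a Dirac
point at the energy $E^*$. Let $\tilde\varepsilon$ and $\tilde\mu$ be real,
bounded, piecewise continuous and $1$-periodic. Denote by $M(E,\delta)$ the
monodromy matrix for the coefficients $\varepsilon+\delta\tilde\varepsilon$
and $\mu+\delta\tilde\mu$; it is entire in $(E,\delta)$. Let
$\tilde\Lo_\delta$ be the operator that has these coefficients for $x>0$, and
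the coefficients $\varepsilon-\delta\tilde\varepsilon$ and
$\mu-\delta\tilde\mu$ for $x<0$. With $\Psi=\Psi_{E^*}$, define the symmetric
matrices
$$
G_0=\int_0^1\Psi^T\diag(\varepsilon,0)\,\Psi\,dx,\qquad
G=\int_0^1\Psi^T\diag(E^*\tilde\varepsilon,\tilde\mu)\,\Psi\,dx .
$$
In terms of the entries of $G$, Assumption 1 of \cite{LZ} requires
$g_{12}^2>g_{11}g_{22}$ if $g_{12}\ge0$, and $g_{12}^2>2g_{11}g_{22}$ if
$g_{12}<0$. In both cases $\det G<0$, and this is all that we assume.

\subsection{Existence of the interface mode}

\begin{thm}\label{thm-dirac}
If $\det G<0$, then for every sufficiently small $\delta>0$ the operator
$\tilde\Lo_\delta$ has an interface mode. Its energy is $E^*+O(\delta^2)$ and
lies in a band gap of both periodic media.
\end{thm}

\noindent\textbf{Proof.} Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Variation of
constants in \eqref{eq-system} and the identity $\Psi^{-1}J=J\Psi^T$ give
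$$
A:=\sigma\,\partial_EM(E^*,0)=JG_0,\qquad
B:=\sigma\,\partial_\delta M(E^*,0)=JG .
$$
Both matrices have trace zero. Since $\det B<0$, there are $\kappa>0$ and a
basis $v,w$ of $\R^2$ with $Bv=-\kappa v$ and $Bw=\kappa w$. On the other
hand, $G_0$ is the Gram matrix of $\psi_{E^*,1}$ and $\psi_{E^*,2}$ in $X$.
Hence $\det A>0$ and $A$ has no real eigenvector. The $w$-component $\eta$ of
$Av$ is therefore nonzero.

Write
$$
M(E^*+t\delta,\pm\delta)=\sigma\big(Id+\delta K_\pm(t,\delta)\big).
$$
The matrices $K_\pm$ are real-analytic, and $K_\pm(t,0)=tA\pm B$. At the
origin, $v$ is an eigenvector of $K_\pm$ for the simple eigenvalue
$\mp\kappa$. So there are real-analytic functions $\rho_\pm$ and $s_\pm$ near
the origin such that
$$
K_\pm(v+s_\pm w)=\rho_\pm(v+s_\pm w),\qquad
\rho_\pm(0,0)=\mp\kappa,\qquad s_\pm(0,0)=0 .
$$
Differentiating in $t$ at the origin and taking the $w$-component, we obtain
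$\eta\pm\kappa\,\partial_ts_\pm=\mp\kappa\,\partial_ts_\pm$. Thus
$\partial_t(s_+-s_-)(0,0)=-\eta/\kappa\neq0$, and the implicit function
theorem yields $t(\delta)=O(\delta)$ for which $s_+=s_-$.

At the energy $E=E^*+t(\delta)\delta$, the vector $V=v+s_+w$ is then an
eigenvector of both matrices $M(E,\pm\delta)$, with the eigenvalues
$\sigma(1+\delta\rho_\pm)$. For small $\delta>0$ we have
$|1+\delta\rho_+|<1<|1+\delta\rho_-|$. Consequently $E$ lies in a gap of both
media, and the solution with $U(0)=V$ decays exponentially as $x\to+\infty$
and as $x\to-\infty$. \qed

\begin{thebibliography}{99}

\bibitem{ADB} A. Alexandradinata, X. Dai and B. A. Bernevig, Wilson-loop
characterization of inversion-symmetric topological insulators, Phys. Rev. B
89 (2014), 155114.

\bibitem{AD} K. Alexopoulos and B. Davies, Topologically protected modes in
dispersive materials: the case of undamped systems, arXiv:2311.05998.

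\bibitem{BES} B. M. Brown, M. S. P. Eastham and K. M. Schmidt, \emph{Periodic
Differential Operators}, Birkh\"auser, 2013.

\bibitem{CL} A. Coutant and B. Lombard, Surface impedance and topologically
protected interface modes in one-dimensional phononic crystals, Proc. R. Soc.
A 480 (2024); arXiv:2307.11402.

\bibitem{DPR} T. Dohnal, M. Plum and W. Reichel, Localized modes of the linear
periodic Schr\"odinger operator with a nonlocal perturbation, SIAM J. Math.
Anal. 41 (2009); arXiv:0811.4514.

\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein,
Topologically protected states in one-dimensional systems, Mem. Amer. Math.
Soc. 247 (2017).

\bibitem{Felbacq} D. Felbacq, Maslov indices of Cauchy lines in
one-dimensional periodic and aperiodic media, arXiv:2611.09419.

\bibitem{FR} D. Felbacq and E. Rousseau, Topology of Bloch bands from Cauchy
data, arXiv:2606.19141.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators},
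second edition, Springer, 1976.

\bibitem{Kohn} W. Kohn, Analytic properties of Bloch waves and Wannier
functions, Phys. Rev. 115 (1959), 809--821.

\bibitem{Korotyaev} E. Korotyaev, Schr\"odinger operator with a junction of
two 1-dimensional periodic potentials, Asymptot. Anal. 45 (2005);
arXiv:math/0507295.

\bibitem{LZ} J. Lin and H. Zhang, Mathematical theory for topological photonic
materials in one dimension, J. Phys. A 55 (2022), 495203; arXiv:2101.05966.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience,
1966.

\bibitem{Ozawa} T. Ozawa et al., Topological photonics, Rev. Mod. Phys. 91
(2019), 015006.

\bibitem{TZ} G. C. Thiang and H. Zhang, Bulk-interface correspondences for
one-dimensional topological materials with inversion symmetry, Proc. R. Soc. A
479 (2023), 20220675; arXiv:2209.03111.

\bibitem{TM} I. Tsukerman and V. A. Markel, Topological features of Bloch
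impedance, EPL 144 (2023), 16002.

\bibitem{XZC} M. Xiao, Z. Q. Zhang and C. T. Chan, Surface impedance and bulk
band geometric phases in one-dimensional systems, Phys. Rev. X 4 (2014),
021017.

\bibitem{Zak} J. Zak, Berry's phase for energy bands in solids, Phys. Rev.
Lett. 62 (1989), 2747--2750.

\end{thebibliography}

\end{document}
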